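\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\psi_{\mathrm{gr}}}
\allowdisplaybreaks

\title[Diffusive limit without a spectral assumption]{Diffusive limits of the steady state radiative heat transfer system: Large data and general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the diffusive limit of the steady radiative heat transfer system for non-negative Dirichlet data of any size. Ghattassi, Huo and Masmoudi obtained this limit in a slab and in a disk, assuming that the boundary layer satisfies a spectral condition and stays away from zero. We remove both assumptions and prove uniform convergence in every bounded $C^1$ domain, convex or not. For sufficiently regular boundaries and data the error is $O(\eps)$, which is optimal. The flat Milne layer suffices for the temperature, and the intensity needs one further explicit term. We also identify the interior limit in every bounded Lipschitz domain, and prove uniqueness for the nonlinear Milne problem with general data. The main tool is a pointwise bound for the linearized system by a Schr\"odinger equation that does not involve the state of linearization.
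\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem statement}
Let $n\in\{2,3\}$, let $X$ be $\R^n$ or $\R\times\mathbb T^{n-1}$, and let $\Omega\subset X$ be a bounded Lipschitz domain. Sets and functions on $\R\times\mathbb T^{n-1}$ are identified with their periodic lifts to $\R^n$. The temperature $T^\eps(x)\ge0$ and the radiative intensity $\psi^\eps(x,\beta)$, $\beta\in\Sp$, satisfy
\begin{align}
&\eps^2\Delta T^\eps+\langle\psi^\eps-(T^\eps)^4\rangle=0,\label{eq:1}\\
&\eps\beta\cdot\nabla\psi^\eps+\psi^\eps-(T^\eps)^4=0,\label{eq:2}\\
&T^\eps=T_b\ \text{ on }\partial\Omega,\qquad \psi^\eps=\psi_b\ \text{ on }\Gamma_-.\label{eq:3}
\end{align}
Here $\langle f\rangle=\int_{\Sp}f\,d\beta$, $\nu$ is the \emph{inner} unit normal, and $\Gamma_-=\{(p,\beta):p\in\partial\Omega,\ \beta\cdot\nu(p)>0\}$. We regard $\psi_b$ as a Borel function on all of $\partial\Omega\times\Sp$. We always assume that $T_b$ and $\psi_b$ are continuous in $p$, uniformly in $\beta$, and that for some $M>0$
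\[
0\le T_b\le M,\qquad 0\le\psi_b\le M^4 .
\]
By a solution we mean a pair with $0\le T^\eps\in C(\overline\Omega)$ that satisfies \eqref{eq:1} in distributions and $T^\eps=T_b$ on $\partial\Omega$, and whose intensity is given along characteristics by
\begin{equation}\label{eq:mild}
\psi^\eps(x,\beta)=e^{-t}\psi_b(x-\eps t\beta,\beta)+\int_0^te^{-s}(T^\eps)^4(x-\eps s\beta)\,ds .
\end{equation}
In this formula $t=t(x,\beta)=\inf\{s>0:x-\eps s\beta\notin\Omega\}$, and the first term is zero if $t=\infty$.

At a point $p\in\partial\Omega$ with a tangent plane, put $\mu=\beta\cdot\nu(p)$. The boundary layer at $p$ is described by the nonlinear Milne problem on $\eta>0$:
\begin{equation}\label{eq:milne}
\begin{aligned}
&\Theta_p''+\langle\varphi_p-\Theta_p^4\rangle=0,&&\mu\partial_\eta\varphi_p+\varphi_p-\Theta_p^4=0,\\
&\Theta_p(0)=T_b(p),&&\varphi_p(0,\beta)=\psi_b(p,\beta)\quad\text{for }\mu>0 .
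\end{aligned}
\end{equation}
For the slab $(0,1)\times\mathbb T^2$, Ghattassi, Huo and Masmoudi \cite[Theorem 1]{GHM2} proved that an interior solution plus this layer approximates $(T^\eps,\psi^\eps)$ to order $\eps$ in $L^\infty$. They require $\inf\Theta_p>0$ and the following spectral assumption.
\begin{itemize}
\item[\textbf{(A)}] There are $\tau>0$ and $M_0<1$ such that every $f\in C^1([0,\infty))$ with $f(0)=0$ satisfies
\[
9\int_0^\infty e^{2\tau\eta}\,\Theta_p|\Theta_p'|^2f^2\,d\eta\le M_0\int_0^\infty e^{2\tau\eta}\,\Theta_p^3|f'|^2\,d\eta .
\]
\end{itemize}
This condition has been verified when $\psi_b$ is close to $T_b^4$ \cite{GHM1}. It fails already for some positive constant data (Proposition \ref{prop:sharp}). Our aim is to dispense with \textbf{(A)}, with the lower bound, and with the flatness of the boundary.

\subsection{Main results}
Lemma \ref{lem:milne} shows that \eqref{eq:milne} has exactly one bounded solution with $\Theta_p\ge0$, and that $\Theta_p$ tends exponentially to a limit $\Theta_{p,\infty}$. Uniqueness for general data was left open in \cite{GHM1}. Put
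\[
\sigma=|\Sp|,\qquad\Phi(T)=T+\frac\sigma nT^4,\qquad\bar\Theta_p=\Theta_p-\Theta_{p,\infty},\qquad\bar\varphi_p=\varphi_p-\Theta_{p,\infty}^4 .
\]
The interior solution $T_0\ge0$ is defined by
\begin{equation}\label{eq:limit}
\Delta\Phi(T_0)=0\ \text{ in }\Omega,\qquad T_0(p)=\Theta_{p,\infty}\ \text{ on }\partial\Omega .
\end{equation}

Suppose first that $\partial\Omega$ is $C^1$. Then $p\mapsto\Theta_{p,\infty}$ is continuous by \eqref{eq:lip} and \eqref{eq:data} below, so $T_0\in C(\overline\Omega)$. Let $d$ be the signed distance to $\partial\Omega$, positive inside. Let $\pi(x)$ be a Borel choice of nearest boundary point, compatible with the periodicity if there is any. For $x\in\Omega$ write $p=\pi(x)$, $\eta=d(x)/\eps$ and $\mu=\beta\cdot\nu(p)$. Let $t_0=\eta/\mu$ if $\mu>0$, and $t_0=\infty$ otherwise. Thus $t_0$ is the exit time from the tangent half-space. Define
\begin{equation}\label{eq:layers}
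\bar T_0=\bar\Theta_p(\eta),\qquad\bar\psi_0=\bar\varphi_p(\eta,\beta),\qquad
\gr=\big(\psi_b(p,\beta)-T_b^4(p)\big)\big(e^{-t}-e^{-t_0}\big).
\end{equation}
We call a concave nondecreasing function $\omega$ with $\omega(0+)=\omega(0)=0$ \emph{admissible} if
\begin{align}
&|d(z)-(z-p)\cdot\nu(p)|\le|z-p|\,\omega(|z-p|),\label{eq:w1}\\
&|\nu(p)-\nu(q)|+|T_b(p)-T_b(q)|+|\psi_b(p,\beta)-\psi_b(q,\beta)|\le\omega(|p-q|),\label{eq:w2}\\
&|T_0(x)-T_0(y)|\le\omega(|x-y|)\label{eq:w3}
\end{align}
for all $p,q\in\partial\Omega$, $x,y\in\overline\Omega$, $z\in\R^n$ and $\beta\in\Sp$.

\begin{theorem}\label{thm:main}
Let $\partial\Omega$ be of class $C^1$. For every $\eps\in(0,1]$, problem \eqref{eq:1}--\eqref{eq:3} has a unique solution. Admissible functions $\omega$ exist, and for each of them
\begin{equation}\label{eq:main}
\|T^\eps-T_0-\bar T_0\|_{L^\infty(\Omega)}+\|\psi^\eps-T_0^4-\bar\psi_0-\gr\|_{L^\infty(\Omega\times\Sp)}+\|\langle|\gr|\rangle\|_{L^\infty(\Omega)}\le C\omega(\eps),
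\end{equation}
where $C$ depends only on $\Omega$ and $M$. In particular the left side tends to zero. For $0<\alpha<1$ it is
\begin{itemize}
\item[(a)] $O(\eps^\alpha)$ if $\partial\Omega\in C^{1,\alpha}$ and the data are $C^\alpha$ in $p$, uniformly in $\beta$;
\item[(b)] $O(\eps\log(2/\eps))$ if $\partial\Omega\in C^{1,1}$ and the data are Lipschitz in $p$, uniformly in $\beta$;
\item[(c)] $O(\eps)$ if, in addition to the hypotheses of \textup{(b)}, $T_0$ is Lipschitz on $\overline\Omega$. This is automatic when $\partial\Omega\in C^{2,\alpha}$, $T_b\in C^{1,\alpha}(\partial\Omega)$ and $\psi_b\in C^{1,\alpha}(\partial\Omega\times\Sp)$.
\end{itemize}
\end{theorem}

In the slab, $t\ne t_0$ only for rays coming from the farther wall, so $|\gr|\le M^4e^{-1/(2\eps)}$. A fixed cut-off also changes the layers by an exponentially small amount. Since $T_0$ is taken to be smooth in \cite{GHM2}, case (c) gives the estimate of \cite[Theorem 1]{GHM2} with neither \textbf{(A)} nor a lower bound. Proposition \ref{prop:sharp} shows that the order $\eps$ cannot be improved, and that $\gr$ cannot be omitted in a ball.

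In a Lipschitz domain, $\Theta_{p,\infty}$ is defined for almost every $p$. We then read \eqref{eq:limit} as saying that $\Phi(T_0)$ is the integral of $\Phi(\Theta_{p,\infty})$ against harmonic measure.

\begin{theorem}\label{thm:lip}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Then \eqref{eq:1}--\eqref{eq:3} has a unique solution for every $\eps\in(0,1]$. As $\eps\to0$, $(T^\eps,\psi^\eps)\to(T_0,T_0^4)$ locally uniformly in $\Omega\times\Sp$. At every $p\in\partial\Omega$ with a tangent plane, $T^\eps(p+\eps y)\to\Theta_p(y\cdot\nu(p))$ locally uniformly in $\{y\cdot\nu(p)>0\}$.
\end{theorem}

Theorem \ref{thm:lip} gives no rate and does not describe the layers at edges or corners.

Both theorems rest on one observation. After rescaling $\Omega$ to $D=\Omega/\eps$ and eliminating the intensity, the difference $g$ of two temperatures solves a linear equation with a coefficient $a\ge0$, the difference quotient of $T^4$. An energy estimate with the multiplier $ag$ differentiates $a$, and this is where \textbf{(A)} enters in \cite{GHM2}. We use instead the function
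\[
w=|g|+G*(a|g|),\qquad G(z)=\int_{|z|}^\infty e^{-s}s^{1-n}\,ds,
\]
with $g$ extended by zero. If $g$ vanishes on $\partial D$, then $w$ is subharmonic in $D$ up to the source term. Outside $D$ it satisfies $\Delta w\ge w$, because $G$ lies below the transport kernel. So $w$ is a subsolution for $-\Delta+\one_{D^c}$ on the whole space, and this operator does not contain $a$. The resulting estimate loses no power of $\eps$ on sources concentrated near the boundary. Hence no higher order layers are needed, and the intensity is never differentiated near grazing directions.

\subsection{Related work}
The closest results are those of Ghattassi, Huo and Masmoudi. Well-prepared data are treated in \cite{GHM0}. In \cite{GHM1}, solutions of the Milne problem are constructed and shown to converge exponentially for general data, while uniqueness and linear stability are obtained under \textbf{(A)} or a smallness condition. We reprove existence and decay because our argument also gives the dependence on the data. The slab is treated in \cite{GHM2}. In \cite{GHM3} the rate $O(\eps)$ is obtained in the two-dimensional disk, again under \textbf{(A)} and a lower bound, using an $\eps$-dependent Milne problem with geometric correction. For fixed $\eps$, uniqueness is known in related settings \cite{Ke,LT}. Laitinen \cite{La} proved error estimates for the diffusion approximation of a related conductive-radiative model.

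For linear transport, the layer analysis goes back to \cite{BLP,BSS}. Wu and Guo \cite{WG} discovered that the flat layer fails in $L^\infty$ near the grazing set, and introduced the geometric correction; see \cite{Wu} for convex planar domains. The term $\gr$ accounts for the same phenomenon. Smooth non-convex domains are treated in $L^2$ in \cite{GW}. Ouyang and Wu \cite{OW} prove $L^\infty$ estimates in convex polygons and $L^2$ estimates in general polygons.

For radiative transfer without conduction, Dematt\`e and Vel\'azquez \cite{DV} justify the diffusion approximation in $C^3$ convex domains with positive curvature. They use a maximum principle for a scalar nonlocal equation, and we make the same reduction. The quantity $T+G*T^4$ is a multidimensional version, with conduction, of the classical $K$-integral \cite{Ch}. We also use Kato's inequality \cite{Ka} and a weighted argument of Combes--Thomas type \cite{CT}.

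\subsection{Plan of the paper}
Section \ref{sec:2} sets up the scalar equation and the approximate solution. Section \ref{sec:3} contains the basic inequality, the analysis of the Milne problem and the residual estimates. In Section \ref{sec:4} we prove linear stability, deduce both theorems and discuss sharpness. Existence is proved in the appendix.

\textbf{Notations.} We write $F(T)=|T|^3T$, which is increasing and $C^3$ on $\R$. We write $\one_\pm$ for the indicator functions of $\R_\pm$, and $\|f\|_\lambda=\sup_{\eta>0}e^{\lambda\eta}|f(\eta)|$. We fix a smooth radial function $\rho\ge0$ with integral one and compact support in the open unit ball. Constants do not depend on $\eps$.

\section{Asymptotic analysis}\label{sec:2}

\subsection{The rescaled equation}
From now on we work in $D=\Omega/\eps$, unless stated otherwise. We keep the names of all functions, and $d,\pi,\nu$ now refer to $D$. Since $\Omega$ is bounded and Lipschitz, there is $c_0>0$, independent of $\eps$, such that
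\begin{equation}\label{eq:density}
|B(p,R)\setminus D|\ge c_0R^n\qquad\text{for all }p\in\partial D,\ R>0 .
\end{equation}
Define
\[
I[f](x,\beta)=e^{-t}\psi_b(x-t\beta,\beta)+\int_0^te^{-s}f(x-s\beta)\,ds,\qquad
\cR(T)=-\Delta T+\sigma F(T)-\langle I[F(T)]\rangle .
\]
The problem becomes $\cR(T^\eps)=0$ in $D$, with $T^\eps=T_b$ on $\partial D$ and $\psi^\eps=I[F(T^\eps)]$.

Let $k(z)=e^{-|z|}|z|^{1-n}$, so that $k*f(x)=\langle\int_0^\infty e^{-s}f(x-s\beta)\,ds\rangle$. The radial derivative of $G$ is $-k$, and $s^{1-n}$ is decreasing. It follows that
\begin{equation}\label{eq:G}
\Delta G=k-\sigma\delta_0,\qquad\int k=\sigma,\qquad\int G=\frac\sigma n,\qquad0\le G\le k .
\end{equation}
Let $T$ be bounded, put $g=T^\eps-T$, and write $F(T^\eps)-F(T)=ag$ with $a\ge0$ bounded. Subtract the equations and extend the integrals along rays from $(0,t)$ to $(0,\infty)$. This gives
\begin{equation}\label{eq:lin}
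|-\Delta g+\sigma ag|\le k*(a|g|\one_D)+r\quad\text{in }D,
\end{equation}
with $r=|\cR(T)|$. No convexity is needed for this inequality.

\subsection{Boundary layer corrections}
On functions of $\eta=x\cdot\nu$ alone, $k$ and $G$ act by convolution with
\[
k_1(\eta)=\int_{\mu>0}\mu^{-1}e^{-|\eta|/\mu}\,d\beta,\qquad G_1(\eta)=\int_{\mu>0}\mu e^{-|\eta|/\mu}\,d\beta .
\]
The first formula is a change of variables. The second is the decaying solution of $G_1''=k_1-\sigma\delta_0$. We have
\begin{equation}\label{eq:k1}
k_1\le C(1+|\eta|^{-1/4})e^{-|\eta|/2},\qquad G_1\le Ce^{-|\eta|},\qquad
\widehat{G_1}(\xi)=\Big\langle\frac{\mu^2}{1+\mu^2\xi^2}\Big\rangle>0 .
\end{equation}
For a bounded solution of \eqref{eq:milne},
\begin{equation}\label{eq:phi}
\varphi_p(\eta,\beta)=e^{-t_0}\psi_b(p,\beta)+\int_0^{t_0}e^{-s}\Theta_p^4(\eta-s\mu)\,ds .
\end{equation}
Thus, for $\Theta=\Theta_p\ge0$, problem \eqref{eq:milne} is equivalent to
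\begin{equation}\label{eq:milne2}
-\Theta''+\sigma F(\Theta)-k_1*(F(\Theta)\one_+)=S\ \text{ on }\R_+,\qquad\Theta(0)=\theta,
\end{equation}
where $\theta=T_b(p)$ and $S(\eta)=\int_{\mu>0}\psi_b(p,\beta)e^{-\eta/\mu}\,d\beta$. We write $m_p=(\theta,S)$ and use the norm $|(\theta,S)|=|\theta|+\sup_{\eta>0} e^\eta|S(\eta)|$. Then
\begin{equation}\label{eq:data}
|m_p-m_q|\le C\Big(|T_b(p)-T_b(q)|+\sup_\beta|\psi_b(p,\beta)-\psi_b(q,\beta)|+|\nu(p)-\nu(q)|\Big).
\end{equation}
Indeed, $\beta\mapsto e^{-\eta/\mu}\one_{\mu>0}$ takes values in $[0,e^{-\eta}]$, and its superlevel sets are caps centered at $\nu$. Two caps of equal radius centered at $\nu(p)$ and $\nu(q)$ differ by a set of measure at most $C|\nu(p)-\nu(q)|$. Integrating over the levels gives \eqref{eq:data}.

\subsection{Construction of the composite approximate solution}\label{sec:constr}
Let $\partial\Omega$ be $C^1$, let $\omega$ be admissible, and put
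\[
\delta=\omega(\eps),\qquad\ell_p(y)=(y-p)\cdot\nu(p).
\]
By concavity, $\omega(\eps s)\le\delta(1+s)$. So in $D$ the inequalities \eqref{eq:w1}--\eqref{eq:w3} hold with $\omega(s)$ replaced by $\delta(1+s)$. In particular,
\begin{equation}\label{eq:flat}
|d(y)-\ell_p(y)|\le\delta|y-p|(1+|y-p|).
\end{equation}

Extend $u_0=\Phi(T_0)$ to the whole space with values in $[0,\Phi(M)]$ and $|u_0(x)-u_0(y)|\le C\delta(1+|x-y|)$. For example, truncate the function $\inf_{y\in D}\{u_0(y)+\Phi'(M)\,\omega(\eps|x-y|)\}$. Extend each $\bar\Theta_p$ to $[-2,0]$ by its second order Taylor polynomial at $0$. Define
\begin{equation}\label{eq:Ta}
T^\sharp=\Phi^{-1}(\rho*u_0),\qquad
Z(x)=\int\rho(x-z)\,\bar\Theta_{\pi(z)}\big(\ell_{\pi(z)}(x)\big)\,dz,\qquad
T^a=T^\sharp+Z .
\end{equation}
Since $z-\pi(z)=d(z)\nu(\pi(z))$, we have $\ell_{\pi(z)}(z)=d(z)$. Hence
\begin{equation}\label{eq:two}
|\ell_{\pi(z)}(x)-d(x)|<2\qquad\text{if }|x-z|<1,
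\end{equation}
and $Z$ is well defined on $\overline D$. It is an average of exact planar layers. It belongs to $C^2(\overline D)$ even though $\pi$ may be discontinuous.

\section{Properties of the approximate solution}\label{sec:3}

\subsection{An inequality}
The next lemma takes the place of the spectral assumption. It holds for any open set $D\ne\R^n$, in particular for a half-space. Let $\zeta=\rho*\one_{\{d\le1\}}$. Then $\zeta=1$ on $\partial D$, $\zeta=0$ where $d\ge2$, and $|\Delta\zeta|+k*\zeta\le Ce^{-d}$ in $D$.

\begin{lemma}\label{lem:key}
Let $0\le a\le A$ be measurable and $0\le r\in L^2_{\rm loc}(\R^n)$. Let $g\in C(\overline D)\cap H^2_{\rm loc}(D)$ be bounded and satisfy \eqref{eq:lin}. Let $U\subset\R^n$ be open, and let $b\ge0$ satisfy $|g|<b$ on $U\cap\partial D$. Put
\[
v=(|g|-b\zeta)_+\one_D,\qquad w=v+G*(av).
\]
Then $w\ge0$ is bounded, it is continuous in $U$, $|g|\le w+b$ in $D$, and
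\begin{equation}\label{eq:key}
-\Delta w+\one_{D^c}w\le\big(r+C(1+A)\,b\,e^{-d}\big)\one_D\qquad\text{in }\mathcal D'(U).
\end{equation}
\end{lemma}

\begin{proof}
Only \eqref{eq:key} needs proof. Denote its right side by $\tilde r$. Apply Kato's inequality $\Delta y_+\ge\one_{\{y>0\}}\Delta y$ to $y=g-b\zeta$ and to $y=-g-b\zeta$, and add the results. Using \eqref{eq:lin} and then $v\le|g|\le v+b\zeta$, we find in $D$
\[
\Delta v\ge\one_{\{v>0\}}\big(\sigma a|g|-k*(a|g|\one_D)-r-b|\Delta\zeta|\big)\ge\sigma av-k*(av)-\tilde r .
\]
The function $v$ vanishes outside $D$ and in a neighborhood of $U\cap\partial D$. Therefore
\[
\Delta v\ge\sigma av-\one_D\,k*(av)-\tilde r\qquad\text{in }\mathcal D'(U).
\]
By \eqref{eq:G}, $\Delta(G*(av))=k*(av)-\sigma av$. Adding, and using $k\ge G$ and $av\ge0$, we get
\[
\Delta w\ge\one_{D^c}\,k*(av)-\tilde r\ge\one_{D^c}\,G*(av)-\tilde r=\one_{D^c}w-\tilde r.\qedhere
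\]
\end{proof}

\subsection{Boundary layer approximation}
We begin with two linear estimates on the half-line.

\begin{lemma}\label{lem:half}
For every $A>0$ there are $\lambda\in(0,\frac14]$ and $C$ such that the following holds for all measurable $a:\R_+\to[0,A]$.
\begin{itemize}
\item[(i)] If $g\in W^{2,\infty}(\R_+)$, $r\ge0$ and $|-g''+\sigma ag|\le k_1*(a|g|\one_+)+r$ on $\R_+$, then $\|g\|_{L^\infty}\le C(|g(0)|+\|r\|_\lambda)$.
\item[(ii)] If $v$ is bounded and $v+G_1*(av\one_+)=f$ on $\R_+$, then $\|v\|_\lambda\le C\|f\|_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii) first, since it fixes $\lambda$. Given $\eta_0>0$, let $\chi(\eta)=e^{-2\lambda|\eta-\eta_0|}$ and $y=\chi av\one_+\in L^2(\R)$. Multiplying the equation by $\chi y$ gives
\[
\int_0^\infty\chi^2av^2\,d\eta+\iint G_1(\eta-\xi)\frac{\chi(\eta)}{\chi(\xi)}\,y(\eta)y(\xi)\,d\xi\,d\eta=\int_0^\infty\chi fy\,d\eta .
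\]
The first term is at least $A^{-1}\|y\|_{L^2}^2$. Since $\widehat{G_1}>0$, the second is at least
\[
-\|y\|_{L^2}^2\int G_1(\eta)(e^{2\lambda|\eta|}-1)\,d\eta\ge-C\lambda\|y\|_{L^2}^2 .
\]
Choose $\lambda$ with $C\lambda\le1/(2A)$. Then $\|y\|_{L^2}\le2A\|\chi f\|_{L^2(\R_+)}\le Ce^{-\lambda\eta_0}\|f\|_\lambda$. The equation gives $|v(\eta_0)|\le|f(\eta_0)|+\|e^{2\lambda|\cdot|}G_1\|_{L^2}\|y\|_{L^2}$, which proves (ii).

For (i), apply Lemma \ref{lem:key} in a half-space, with $U=\R^n$ and $b>|g(0)|$. We obtain a bounded continuous function $w(\eta)\ge0$ with
\[
w''\ge\one_-w-\tilde r\ \text{ on }\R,\qquad\tilde r=(r+Cbe^{-\eta})\one_+ .
\]
The function $w'-\int_\eta^\infty\tilde r$ is nondecreasing. Since $w$ is bounded, it is nowhere positive. On $\R_-$ the function $w$ is convex and bounded, and $e^\eta(w'-w)$ is nondecreasing with limit $0$ at $-\infty$. Thus $w\le w'\le\int_0^\infty\tilde r$ on $\R_-$. Integrating the bound for $w'$ over $\R_+$ gives $\sup w\le\int_0^\infty(1+\eta)\tilde r\,d\eta$. Now use $|g|\le w+b$ and let $b\downarrow|g(0)|$.
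\end{proof}

From now on $\lambda$ is the exponent of Lemma \ref{lem:half} for $A=4(2M)^3$. In the next lemma, a datum is any pair $m=(\theta,S)$ arising from a boundary temperature in $[0,M]$ and an incoming intensity with values in $[0,M^4]$.

\begin{lemma}\label{lem:milne}
For every datum, \eqref{eq:milne2} has a unique bounded non-negative solution. It satisfies $\Theta\le M$ and has a limit $\Theta_\infty$. With $\bar\Theta=\Theta-\Theta_\infty$ and $C=C(M)$,
\begin{equation}\label{eq:decay}
\sum_{j=0}^2\|\bar\Theta^{(j)}\|_\lambda\le C,\qquad|\Theta'''(\eta)|\le C(1+\eta^{-1/4})e^{-\lambda\eta}.
\end{equation}
The solutions with data $m_0,m_1,m_2$ satisfy
\begin{align}
&|\Theta_{1,\infty}-\Theta_{2,\infty}|+\sum_{j=0}^2\|\bar\Theta_1^{(j)}-\bar\Theta_2^{(j)}\|_\lambda\le C|m_1-m_2|,\label{eq:lip}\\
&|\Theta_{1,\infty}+\Theta_{2,\infty}-2\Theta_{0,\infty}|\le C\big(|m_1+m_2-2m_0|+|m_1-m_0|^2+|m_2-m_0|^2\big).\label{eq:second}
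\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Uniqueness.} A solution with values in $[0,M]$ is constructed in the appendix. The difference of two bounded solutions satisfies the hypothesis of Lemma \ref{lem:half}(i) for some $A$, with $r=|S_1-S_2|$. This proves uniqueness, and then
\begin{equation}\label{eq:lip0}
\|\Theta_1-\Theta_2\|_{L^\infty}\le C|m_1-m_2| .
\end{equation}

\emph{Step 2: Decay.} Let $Q(\eta)=\int_\eta^\infty(\xi-\eta)S(\xi)\,d\xi$. The formula for $S$ gives $0\le Q\le M^4G_1*\one_-$ on $\R_+$. By \eqref{eq:milne2}, the bounded function $\Theta+G_1*(F(\Theta)\one_+)+Q$ has zero second derivative on $\R_+$. It is therefore a constant in $[0,\Phi(M)]$, which we write as $\Phi(\Theta_\infty)$. With $\bar F=F(\Theta)-F(\Theta_\infty)$, we obtain on $\R_+$
\begin{align}
&\bar\Theta+G_1*(\bar F\one_+)=F(\Theta_\infty)\,G_1*\one_--Q,\label{eq:first}\\
&\bar\Theta''=\sigma\bar F-k_1*(\bar F\one_+)+F(\Theta_\infty)\,k_1*\one_--S.\label{eq:dd}
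\end{align}
The right side of \eqref{eq:first} is $O(e^{-\eta})$, so Lemma \ref{lem:half}(ii) bounds $\|\bar\Theta\|_\lambda$. Then \eqref{eq:dd} bounds $\|\bar\Theta''\|_\lambda$, and interpolation on unit intervals bounds $\|\bar\Theta'\|_\lambda$. Differentiating \eqref{eq:milne2} gives
\[
\Theta'''=\sigma(F(\Theta))'-k_1*\big((F(\Theta))'\one_+\big)-\theta^4k_1-S' .
\]
Since $|S'|\le M^4k_1$, the rest of \eqref{eq:decay} follows from \eqref{eq:k1}.

\emph{Step 3: First differences.} The bound for the limits follows from \eqref{eq:lip0}. Define $a\in[0,4(2M)^3]$ by
\[
F(\Theta_{1,\infty}+\bar\Theta_1)-F(\Theta_{1,\infty}+\bar\Theta_2)=a(\bar\Theta_1-\bar\Theta_2).
\]
Then
\[
|\bar F_1-\bar F_2-a(\bar\Theta_1-\bar\Theta_2)|\le C|\Theta_{1,\infty}-\Theta_{2,\infty}|\,|\bar\Theta_2|\le C|m_1-m_2|e^{-\lambda\eta}.
\]
Subtract the two identities \eqref{eq:first} and apply Lemma \ref{lem:half}(ii). This gives \eqref{eq:lip} for $j=0$. The cases $j=2$ and $j=1$ follow from \eqref{eq:dd} and interpolation.

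\emph{Step 4: Second differences.} Let $g=\Theta_1+\Theta_2-2\Theta_0$, $e_i=\Theta_i-\Theta_0$ and $h=|m_1-m_0|+|m_2-m_0|$. By Taylor's formula,
\[
F(\Theta_1)+F(\Theta_2)-2F(\Theta_0)=F'(\Theta_0)g+E,\qquad E=\sum_{i=1}^2e_i^2\int_0^1(1-s)F''(\Theta_0+se_i)\,ds .
\]
By \eqref{eq:decay} and \eqref{eq:lip}, $E$ has a limit $E_\infty$, and $|E_\infty|+\|E-E_\infty\|_\lambda\le Ch^2$. Since $\int k_1=\sigma$, it follows that $\|\sigma E-k_1*(E\one_+)\|_\lambda\le Ch^2$. Lemma \ref{lem:half}(i), applied to $g$ with $a=F'(\Theta_0)$, gives \eqref{eq:second}.
\end{proof}

The bounds for $\bar\Theta^{(j)}$ in \eqref{eq:decay} and \eqref{eq:lip} remain valid for the Taylor extensions to $[-2,0]$, where the third derivative is zero.

\subsection{Interior approximation}
In the rest of this section we work in the setting of Section \ref{sec:constr}. Let $f^\sharp=F(T^\sharp)$ and $\cR_{\rm int}=-\Delta T^\sharp+\sigma f^\sharp-k*f^\sharp$. By construction,
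\begin{equation}\label{eq:sharp}
|T^\sharp-T_0|\le C\delta\ \text{ on }\overline D,\qquad|T^\sharp(x)-T^\sharp(y)|\le C\delta(1+|x-y|)\ \text{ on }\R^n .
\end{equation}

\begin{lemma}\label{lem:int}
In $D$ we have $|\cR_{\rm int}|\le C(1+d)^{-4}$ and $|\cR_{\rm int}|\le C\delta(1+d)^{-3}$. The first bound uses only that $u_0$ is harmonic in $D$ and that $0\le u_0\le\Phi(M)$ on $\R^n$.
\end{lemma}

\begin{proof}
Let $u^\sharp=\rho*u_0$, which equals $u_0$ where $d>1$. For $1\le j\le4$,
\[
|\nabla^ju^\sharp|\le C(1+d_+)^{-j},\qquad|\nabla^ju^\sharp|\le C\delta(1+d_+)^{1-j}\qquad\text{on }\R^n .
\]
Where $d\le2$, these bounds follow by differentiating $\rho$. Where $d>2$, they are the interior estimates for harmonic functions on $B(y,d(y))$. As $F\circ\Phi^{-1}$ is smooth on $[0,\Phi(M)]$, the chain rule gives the same two bounds for $\nabla^4f^\sharp$. By \eqref{eq:G} and the symmetry of $G$,
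\[
\cR_{\rm int}(x)=-\Delta u^\sharp(x)-\int G(z)\big(\Delta f^\sharp(x-z)-\Delta f^\sharp(x)+z\cdot\nabla\Delta f^\sharp(x)\big)\,dz .
\]
The first term vanishes where $d>1$. The integral is bounded by $C\int G(z)|z|^2\sup_{B(x,|z|)}|\nabla^4f^\sharp|\,dz$. Both estimates follow, because $1+d(x)\le(1+d_+(y))(1+|x-y|)$ and $G$ decays exponentially.
\end{proof}

\subsection{Residual estimates}
Fix $x\in D$ and let $p=\pi(x)$, $\eta=d(x)$ and $\mu=\beta\cdot\nu(p)$. We first compare the two exit times.

\begin{lemma}\label{lem:exit}
Let $\Sigma$ be the set of pairs $(s,\beta)$ such that $s$ lies strictly between $t(x,\beta)$ and $t_0(x,\beta)$. Then
\begin{equation}\label{eq:Sigma}
s\ge\eta\quad\text{and}\quad|\eta-s\mu|\le4\delta s(1+s)\qquad\text{on }\Sigma .
\end{equation}
Moreover, $\langle|e^{-t}-e^{-t_0}|\rangle\le C\delta(1+\eta)^2e^{-\eta}$.
\end{lemma}

\begin{proof}
Both exit times are at least $\eta$, so $s\ge\eta$ on $\Sigma$. Put $\kappa=\delta(1+\eta+s)$. By \eqref{eq:flat},
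\[
|d(x-\tau\beta)-(\eta-\tau\mu)|\le\kappa(\eta+\tau)\qquad\text{for }0\le\tau\le s .
\]
Suppose that $\eta-s\mu>\kappa(\eta+s)$. Then $\kappa<1$, and the affine function $\eta-\tau\mu-\kappa(\eta+\tau)$ is positive at both ends of $[0,s]$. Hence $t>s$ and $t_0>s$. If instead $\eta-s\mu<-\kappa(\eta+s)$, then $d(x-s\beta)<0$, so $t<s$ and $t_0<s$. Neither case occurs on $\Sigma$, which proves \eqref{eq:Sigma}.

Consider the part of $\Sigma$ with $j\le s<j+1$, where $j\ge0$ is an integer. For $|\mu|\le\frac12$ we fix $s$. Then $\mu$ lies in an interval of length $8\delta(1+s)$, and $d\beta$ has bounded density with respect to $d\mu$. For $|\mu|>\frac12$ we fix $\beta$. Then $|s-\eta/\mu|\le8\delta(j+2)^2$. So this part of $\Sigma$ has measure at most $C\delta(1+j)^2$. Since $\langle|e^{-t}-e^{-t_0}|\rangle=\iint_\Sigma e^{-s}\,ds\,d\beta$, summing over $j>\eta-1$ completes the proof.
\end{proof}

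We measure residuals in the norm
\[
\|r\|_*=\sup_{y\in\R^n}\|(1+d)^3r\|_{L^2(B(y,1)\cap D)} .
\]

\begin{theorem}\label{thm:res}
The function $T^a$ is bounded by a constant depending only on $M$, and
\begin{align}
&\|\cR(T^a)\|_*+\sup_{\partial D}|T^a-T_b|\le C\delta,\label{eq:res1}\\
&\sup_D|T^a-T_0-\bar T_0|+\sup_{D\times\Sp}\big|I[F(T^a)]-T_0^4-\bar\psi_0-\gr\big|\le C\delta.\label{eq:res2}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: Comparison with one planar layer.} Boundedness follows from \eqref{eq:decay}. Let $p\in\partial D$ and $y\in\overline D$ be arbitrary, and let $q=\pi(z)$ with $|z-y|<1$. Then $|y-q|\le d(y)+2$ and $d(y)\le|y-p|$. By \eqref{eq:data} and \eqref{eq:flat},
\[
|m_q-m_p|+|\nu(q)-\nu(p)|\le C\delta(1+|y-p|),\qquad|\ell_q(y)-d(y)|\le C\delta(1+|y-p|)^2 .
\]
Together with \eqref{eq:two} and Lemma \ref{lem:milne}, this gives
\begin{equation}\label{eq:freeze}
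\big|\bar\Theta_q^{(j)}(\ell_q(y))-\bar\Theta_p^{(j)}(d(y))\big|\le C\delta(1+|y-p|)^2e^{-\lambda d(y)}\times
\begin{cases}1,&j=0,1,\\1+|\ell_q(y)|^{-1/4},&j=2.\end{cases}
\end{equation}
For $j=2$ we used that the mean of $|\xi|^{-1/4}$ over any interval with an endpoint at $\ell$ is at most $C|\ell|^{-1/4}$.

Let $\bar f=F(T^a)-f^\sharp$ and $\bar F_p=F(\Theta_p)-F(\Theta_{p,\infty})$. On bounded sets, $H(u,z)=F(u+z)-F(u)$ satisfies $|H(u,z)-H(u',z')|\le C(|z-z'|+|u-u'||z'|)$. Hence \eqref{eq:freeze}, \eqref{eq:sharp} and $T_0(p)=\Theta_{p,\infty}$ yield
\begin{equation}\label{eq:Z}
|Z(y)-\bar\Theta_p(d(y))|+|\bar f(y)-\bar F_p(d(y))|\le C\delta(1+|y-p|)^2e^{-\lambda d(y)} .
\end{equation}
Taking $p=\pi(y)$ proves the bounds for $T^a-T_b$ and $T^a-T_0-\bar T_0$.

\emph{Step 2: The transport term.} Now fix $x\in D$, $p=\pi(x)$ and $\eta=d(x)$. Write $\cO$ for any quantity bounded by $C\delta(1+\eta)^2e^{-\lambda\eta}$. Set
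\begin{align*}
J&=I[F(T^a)](x,\beta)-\int_0^\infty e^{-s}f^\sharp(x-s\beta)\,ds\\
&=\int_0^te^{-s}\bar f(x-s\beta)\,ds+\int_t^\infty e^{-s}\big(\psi_b(x-t\beta,\beta)-f^\sharp(x-s\beta)\big)\,ds .
\end{align*}
Let $\xi_s=(\eta-s\mu)_+$. For $s<t$, both $d(x-s\beta)$ and $\xi_s$ are at least $\eta-s$. By \eqref{eq:flat} they differ by at most $\delta(1+\eta+s)^2$. So \eqref{eq:Z} and \eqref{eq:decay} give
\[
|\bar f(x-s\beta)-\bar F_p(\xi_s)|\le C\delta(1+\eta+s)^2e^{-\lambda(\eta-s)} .
\]
For $s\ge t\ge\eta$, the bracket in the last integral of $J$ equals $\psi_b(p,\beta)-\Theta_{p,\infty}^4+O(\delta(1+s))$. Since $\lambda\le\frac14$, we obtain
\[
J=\int_0^te^{-s}\bar F_p(\xi_s)\,ds+e^{-t}\big(\psi_b(p,\beta)-\Theta_{p,\infty}^4\big)+\cO .
\]
By \eqref{eq:phi}, the same two terms with $t_0$ in place of $t$ add up to $\bar\varphi_p(\eta,\beta)$. Therefore
\[
J-\bar\varphi_p(\eta,\beta)=\int_{t_0}^te^{-s}\big(\Theta_p^4(\xi_s)-\psi_b(p,\beta)\big)\,ds+\cO .
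\]
In this integral, \eqref{eq:Sigma} gives $s\ge\eta$ and $\Theta_p^4(\xi_s)=T_b^4(p)+O(\delta(1+s)^2)$. Hence
\begin{equation}\label{eq:J}
J=\bar\varphi_p(\eta,\beta)+\gr+\cO .
\end{equation}
By \eqref{eq:sharp}, $\int_0^\infty e^{-s}f^\sharp(x-s\beta)\,ds=T_0^4(x)+O(\delta)$. This completes the proof of \eqref{eq:res2}.

\emph{Step 3: The Laplacian.} With $q=\pi(z)$, and with $\bar\Theta_q^{(j)}$ evaluated at $\ell_q(x)$,
\[
\Delta Z(x)=\int\Big(\Delta\rho(x-z)\,\bar\Theta_q+2\nabla\rho(x-z)\cdot\nu(q)\,\bar\Theta_q'+\rho(x-z)\,\bar\Theta_q''\Big)\,dz .
\]
Replace $\nu(q)$ by $\nu(p)$ and $\bar\Theta_q^{(j)}(\ell_q(x))$ by $\bar\Theta_p^{(j)}(\eta)$. Since $\int\Delta\rho=0$ and $\int\nabla\rho=0$, Step 1 gives
\[
\Delta Z(x)=\Theta_p''(\eta)+(1+Y(x))\,\cO,\qquad Y(x)=\int\rho(x-z)|\ell_{\pi(z)}(x)|^{-1/4}\,dz .
\]
Each $\ell_q$ is affine with unit gradient. By Minkowski's inequality, $\|Y\|_{L^2(B(y,1))}\le C$ for every $y$.

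\emph{Step 4: Cancellation.} We have $\cR(T^a)=\cR_{\rm int}-\Delta Z+\sigma\bar f-\langle J\rangle$. Lemma \ref{lem:exit} gives $\langle|\gr|\rangle=\cO$. By \eqref{eq:Z}, \eqref{eq:J} and Step 3,
\[
\cR(T^a)(x)=\cR_{\rm int}(x)+\big(-\Theta_p''+\sigma\bar F_p-\langle\bar\varphi_p\rangle\big)(\eta)+(1+Y(x))\,\cO .
\]
The middle term vanishes by \eqref{eq:milne}. Lemma \ref{lem:int} now gives \eqref{eq:res1}.
\end{proof}

\section{Diffusive limit}\label{sec:4}

\subsection{Linearized system}
In this subsection $\Omega\subset X$ is any bounded Lipschitz domain. We need a growth lemma of the usual kind for the operator in \eqref{eq:key}.

\begin{lemma}\label{lem:growth}
There are $R_0\ge4$, $\gamma\in(0,1)$ and $C$, depending only on $c_0$, with the following property. Let $R\ge R_0$ and $d(x)\le R/4$. If $w\ge0$ is bounded and continuous in $B=B(x,R)$, and $-\Delta w+\one_{D^c}w\le r$ there, then
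\[
w(x)\le\gamma\sup_Bw+CR^{2-n/2}\|r\|_{L^2(B)} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the radial solution of $-\Delta\Gamma=\delta_0-|B(0,1)|^{-1}\one_{B(0,1)}$ that vanishes outside the unit ball. It is positive and radially decreasing inside the ball, and it lies in $L^2$ because $n\le3$. Put $\Gamma_R(y)=R^{2-n}\Gamma((y-x)/R)$. Green's formula gives
\[
w(x)\le\int_B\big(|B|^{-1}-\Gamma_R\one_{D^c}\big)w\,dy+\int_B\Gamma_Rr\,dy .
\]
To justify it, mollify the differential inequality, work on slightly smaller balls, and pass to the limit. By \eqref{eq:density}, the set $E=B(x,R/2)\setminus D$ satisfies $|E|\ge c|B|$. On $E$ we have $\Gamma_R\ge cR^{2-n}\ge|B|^{-1}$, provided $R_0$ is large. So the first integral is at most $(1-|E|/|B|)\sup_Bw$. The second is bounded by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $r\ge0$ be a function on $D$ with $\|r\|_*<\infty$.
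\begin{itemize}
\item[(i)] The equation $-\Delta W+\one_{D^c}W=r\one_D$ has a unique solution $W\in H^1(X/\eps)$. It is continuous, and $0\le W\le C\|r\|_*$ with $C=C(c_0)$.
\item[(ii)] If $0\le a\le A$ and $g\in C(\overline D)\cap H^2_{\rm loc}(D)$ satisfies \eqref{eq:lin}, then
\[
\sup_D|g|\le C\Big(\|r\|_*+(1+A)\sup_{\partial D}|g|\Big),\qquad C=C(c_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $D$ is bounded in $X/\eps$, the form $\int|\nabla W|^2+\int_{D^c}W^2$ is coercive on $H^1(X/\eps)$ for each fixed $\eps$. So there is a unique solution, and it is non-negative. It belongs to $H^2$, hence it is bounded and continuous.

Write $r\one_D$ as the finite sum of $r_0=r\one_{\{0<d\le1\}}$ and $r_j=r\one_{\{2^{j-1}<d\le2^j\}}$, $j\ge1$. Let $W_j$ be the solution with source $r_j$. It is harmonic in the bounded set $\{d>2^j\}$, so $\sup W_j=\sup_{\{d\le2^j\}}W_j$. For $R=2^jR_0$, covering by unit balls gives $\|r_j\|_{L^2(B(x,R))}\le CR^{n/2}8^{-j}\|r\|_*$. Lemma \ref{lem:growth} yields
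\[
\sup W_j\le\gamma\sup W_j+C2^{-j}\|r\|_* .
\]
Absorb the first term on the right and sum over $j$.

(ii) Apply Lemma \ref{lem:key} with $U=\R^n$ and $b>\sup_{\partial D}|g|$. The function $v$ is in $H^1$ and has compact support in $D$. By \eqref{eq:G}, $G*(av)\in H^2(X/\eps)$. Thus $w\in H^1(X/\eps)$. Let $W$ be given by (i), with the right side of \eqref{eq:key} as source. Testing the inequality for $w-W$ with $(w-W)_+$ gives $w\le W\le C(\|r\|_*+(1+A)b)$. Since $|g|\le w+b$, the claim follows on letting $b\downarrow\sup_{\partial D}|g|$.
\end{proof}

\subsection{Nonlinear system}
Lemma \ref{lem:stab} allows any measurable coefficient $0\le a\le A$. It therefore applies directly to the difference of two temperatures, and no fixed point argument is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The error estimate.} The appendix provides a solution with $0\le T^\eps\le M$. The difference of two solutions satisfies \eqref{eq:lin} with $r=0$ and vanishes on $\partial D$. It is zero by Lemma \ref{lem:stab}(ii). This argument is valid in every Lipschitz domain.

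Next take $g=T^\eps-T^a$. It satisfies \eqref{eq:lin} with $r=|\cR(T^a)|$ and $0\le a\le C(M)$. Lemma \ref{lem:stab}(ii) and \eqref{eq:res1} give $|T^\eps-T^a|\le C\delta$. Hence also $|\psi^\eps-I[F(T^a)]|\le C\delta$. Now \eqref{eq:main} follows from \eqref{eq:res2} and Lemma \ref{lem:exit}.

\emph{Step 2: Admissible moduli.} We return to the original variables. Let $\omega_\nu$ be a concave modulus of continuity of $\nu$. For small $s=|z-p|$, the boundary in $B(p,3s)$ is a graph over the tangent plane at $p$, of height at most $Cs\,\omega_\nu(s)$. This graph contains $\pi(z)$, so the left side of \eqref{eq:w1} is at most $Cs\,\omega_\nu(s)$. For all $s$ it is at most $2s$. Thus \eqref{eq:w1} holds with $C(\omega_\nu(s)+s)$ in place of $\omega(s)$. Adding concave moduli of the data and of $T_0$ gives an admissible $\omega$. It remains to estimate the modulus of $u_0=\Phi(T_0)$ in cases (a)--(c).

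In a $C^{1,\alpha}$ domain, harmonic extension is bounded from $C^{1,\alpha}(\partial\Omega)$ to $C^{1,\alpha}(\overline\Omega)$ \cite[Section 8.11]{GT}. By \eqref{eq:data} and \eqref{eq:lip}, $u_0|_{\partial\Omega}\in C^{0,\vartheta}$, with $\vartheta=\alpha$ in (a) and $\vartheta=1$ in (b). Mollifying in charts at the scales $2^{-j}$, write $u_0|_{\partial\Omega}=\sum_{j\ge0}f_j$ with
\[
\|f_j\|_{C^0}\le C2^{-\vartheta j},\qquad\|f_j\|_{C^{1,\alpha}}\le C2^{(1+\alpha-\vartheta)j}.
\]
The harmonic extensions obey the same bounds. By interpolation, their Lipschitz constants are at most $C2^{(1-\vartheta)j}$. So $u_0$ has modulus $C\sum_j2^{-\vartheta j}\min(1,2^js)$. For $s\le1$ this is $O(s^\alpha)$ in (a) and $O(s\log(2/s))$ in (b).

In (c) we may take $\omega(s)=Cs$. To prove the last assertion of (c), choose in a boundary chart rotations $O(p)$ of class $C^{1,\alpha}$ that send the first coordinate vector to $\nu(p)$. The source in $m_p$ is then
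\[
S(\eta)=\int_{\beta_1>0}\psi_b(p,O(p)\beta)\,e^{-\eta/\beta_1}\,d\beta .
\]
So, for a step $h$ in the chart, $m_p$ has first differences $O(|h|)$ and second differences $O(|h|^{1+\alpha})$. By \eqref{eq:second}, $\Theta_{p,\infty}$ has second differences $O(|h|^{1+\alpha})$. For continuous functions this property characterizes $C^{1,\alpha}$ \cite[Chapter V, Section 4]{St}. Hence $u_0\in C^{1,\alpha}(\overline\Omega)$, and $T_0$ is Lipschitz.
\end{proof}

\subsection{Lipschitz domains}
We use two classical facts about bounded Lipschitz domains in $\R^n$. Harmonic measure and surface measure have the same null sets \cite{Da}. The integral of a bounded Borel function against harmonic measure converges nontangentially to that function almost everywhere \cite{HW}.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Existence and uniqueness were shown above.

\emph{Step 1: The layer at a point with a tangent plane.} Let $p$ be such a point, and use the variable $y=(x-p)/\eps$. Write $\ell(y)=y\cdot\nu(p)$ and $B_R=B(0,R)$. Then $d\to\ell$ locally uniformly as $\eps\to0$. Extend $\Theta_p$ to a function in $C^2(\R)\cap W^{2,\infty}(\R)$, and put $g=T^\eps-\Theta_p(\ell)$. This function satisfies \eqref{eq:lin} with $r=|\cR(\Theta_p(\ell))|\one_D$, which is uniformly bounded.

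If $\ell(y)>0$, then $t(y,\beta)$ tends to the exit time from $\{\ell>0\}$. When this limit is finite, the exit point tends to $p$ in the original variables. By \eqref{eq:phi}, \eqref{eq:milne} and dominated convergence, $r(y)\to0$. Hence $r\to0$ in $L^2_{\rm loc}(\R^n)$. Also $\sup_{B_R\cap\partial D}|g|\to0$ for every $R$.

Fix $R\ge R_0$ and an integer $N$. Apply Lemma \ref{lem:key} with $U=B_{5^NR}$ and a suitable $b=b_\eps\to0$. The function $w$ is bounded independently of $\eps$, $R$ and $N$. Since $0\in\partial D$, Lemma \ref{lem:growth} with radius $4s$ gives
\[
\sup_{B_s}w\le\gamma\sup_{B_{5s}}w+o(1)\qquad\text{for }s=R,5R,\dots,5^{N-1}R .
\]
Thus $\limsup_{\eps\to0}\sup_{B_R\cap D}|g|\le C\gamma^N$. Letting $N\to\infty$ proves the last assertion of the theorem.

\emph{Step 2: A majorant.} Extend $u_0=\Phi(T_0)$ by zero, and define $T^\sharp$ by \eqref{eq:Ta}. Then $T^\sharp=T_0$ where $d>1$. Since $t\ge d$, we have $|\cR(T^\sharp)-\cR_{\rm int}|\le Ce^{-d}$. So $|\cR(T^\sharp)|\le C(1+d)^{-4}$ by Lemma \ref{lem:int}. Now let $g=T^\eps-T^\sharp$, and apply Lemma \ref{lem:key} with $U=D$ and $b=0$. We obtain
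\[
|g|\le w^\eps:=|g|+G*(a|g|\one_D)\le C,\qquad-\Delta w^\eps\le C(1+d)^{-4}\quad\text{in }D .
\]
Fix $L\ge2$. By Lemma \ref{lem:stab}(i), there is a continuous $W$ with $0\le W\le C/L$ such that $w^\eps-W$ is subharmonic in $\{d>L\}$.

Return to the original variables. For $p\in\partial\Omega$ set
\[
e_\eps(p)=\sup\{w^\eps(x):d(x)=L\eps,\ |x-p|<2L\eps\},\qquad\sup\emptyset=0 .
\]
At almost every $p$ there is a tangent plane, and $T_0$ has the nontangential limit $\Theta_{p,\infty}$. For such $p$, Step 1 shows that $g(p+\eps y)\to\bar\Theta_p(\ell(y))$ locally uniformly in $\{\ell>1\}$. Since $g$ is bounded, \eqref{eq:decay} and the decay of $G$ give
\[
\limsup_{\eps\to0}e_\eps(p)<C_1e^{-\lambda L},
\]
with $C_1$ independent of $p$ and $L$.

\emph{Step 3: The interior limit.} The sets
\[
E_j=\{p\in\partial\Omega:e_\eps(p)\le C_1e^{-\lambda L}\text{ for all }\eps\le1/j\}
\]
are closed, because each $e_\eps$ is lower semicontinuous. They increase to a set of full measure. So the harmonic measure $h_j(x)$ of $\partial\Omega\setminus E_j$ decreases to zero, locally uniformly in $\Omega$.

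Let $\eps\le1/j$ and $d(x)=L\eps$. If $B(x,2L\eps)$ meets $E_j$, then $w^\eps(x)\le C_1e^{-\lambda L}$. Otherwise $1-h_j$, extended by zero outside $\Omega$, is continuous and subharmonic in that ball. In this case the mean value inequality and \eqref{eq:density} give $h_j(x)\ge c>0$, with $c$ depending only on $c_0$. In both cases $w^\eps(x)\le C_1e^{-\lambda L}+Ch_j(x)$. The maximum principle for $w^\eps-W$ now yields
\[
|T^\eps-T_0|\le C_1e^{-\lambda L}+Ch_j+C/L\qquad\text{in }\{d>L\eps\}.
\]
Let $\eps\to0$, then $j\to\infty$, then $L\to\infty$. This proves that $T^\eps\to T_0$ locally uniformly. The convergence of $\psi^\eps$ follows from \eqref{eq:mild}.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
\textup{(i)} If $\psi_b=1$ and $T_b=h>0$ is small enough, then \textbf{\textup{(A)}} fails.

\textup{(ii)} In $(0,1)\times\mathbb T^{n-1}$, take $T_b=1$ at $x_1=0$, $T_b=2$ at $x_1=1$, and $\psi_b=T_b^4$. Then $\liminf_{\eps\to0}\eps^{-1}\|T^\eps-T_0-\bar T_0\|_{L^\infty}>0$.

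\textup{(iii)} In the unit ball, take $T_b=1$ and $\psi_b=0$. Then $\liminf_{\eps\to0}\|\psi^\eps-T_0^4-\bar\psi_0\|_{L^\infty}\ge e^{-2}$.
\end{proposition}

\begin{proof}
(i) Denote the Milne solution by $\Theta_h$. Take $f=\sin(\pi\eta/2h)$ on $[0,h]$ and $f=1$ on $[h,\infty)$. For any $\tau>0$, the weight in \textbf{(A)} is at most $e^{2\tau h}$ on $[0,h]$ and at least $e^{2\tau h}$ on $[h,\infty)$. Also $\Theta_h\le Ch$ on $[0,h]$ by \eqref{eq:decay}. So \textbf{(A)} would imply
\[
9\int_h^\infty\Theta_h|\Theta_h'|^2\,d\eta\le\int_0^h\Theta_h^3|f'|^2\,d\eta\le Ch^2 .
\]
By \eqref{eq:lip}, the left side tends to $9\int_0^\infty\Theta_0|\Theta_0'|^2\,d\eta$ as $h\to0$. This limit is positive, since $\Theta_0(0)=0$ and $S>0$ forces $\Theta_0\not\equiv0$.

(ii) Here $\bar T_0=0$, and $T_0=T_0(x_1)$ is smooth with $c=T_0'(0)>0$. By uniqueness, $T^\eps$ depends only on $x_1$. Suppose that $\|T^\eps-T_0\|_{L^\infty}=o(\eps)$ along a sequence. For $0<\eta<1/\eps$ put
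\[
z_\eps=\frac{T^\eps(\eps\eta)-1}{\eps},\qquad y_\eps=\frac{T^\eps(\eps\eta)^4-1}{\eps}.
\]
Extend $y_\eps$ by $0$ for $\eta<0$ and by $15/\eps$ for $\eta>1/\eps$. Then $z_\eps''=\sigma y_\eps-k_1*y_\eps$ on $(0,1/\eps)$, and $|y_\eps|\le C(1+|\eta|)$. Moreover $z_\eps\to c\eta$ and $y_\eps\to4c\eta_+$ locally uniformly. In the limit, $\sigma\eta=k_1*\eta_+$ on $\R_+$. This is impossible, since $k_1*\eta_+>k_1*\eta=\sigma\eta$.

(iii) This is the mechanism of \cite{WG}. Take $\beta\cdot\nu(p)=-\eps$ and let $x\to p$ along the radius. Then $t_0=\infty$ and $t\to2$. By continuity in $(x,\beta)$, $\|\gr\|_{L^\infty}\ge e^{-2}$. The claim follows from \eqref{eq:main}.
\end{proof}

\appendix
\section{Existence of solutions}
We use the standard monotone iteration; compare \cite{GHM1}. Let $\Omega$ be Lipschitz and $\Lambda=4\sigma M^3$. On Borel functions with $0\le T\le M$, the map
\[
\mathcal H(T)=\Lambda T-\sigma T^4+\langle I[T^4]\rangle
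\]
preserves order and takes values in $[0,\Lambda M]$. Starting from $T^{(0)}=0$, solve
\[
(-\Delta+\Lambda)T^{(j+1)}=\mathcal H(T^{(j)})\ \text{ in }D,\qquad T^{(j+1)}=T_b\ \text{ on }\partial D .
\]
By the maximum principle, $0\le T^{(j)}\le T^{(j+1)}\le M$. Let $T$ be the pointwise limit. By monotone convergence in the Green representation, $T$ solves the same linear Dirichlet problem with the bounded source $\mathcal H(T)$. Every boundary point of a Lipschitz domain is regular, so $T\in C(\overline D)\cap H^2_{\rm loc}(D)$. Thus $\cR(T)=0$ and $T=T_b$ on $\partial D$.

For \eqref{eq:milne2}, use the same iteration on $\R_+$, with $k_1*(T^4\one_+)+S$ in place of $\langle I[T^4]\rangle$, and take the bounded solution at each step. This gives a solution with values in $[0,M]$. It belongs to $C^2([0,\infty))\cap W^{2,\infty}(\R_+)$ by the equation.

\begin{thebibliography}{99}
\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984).
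\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979).
\bibitem{Ch} S. Chandrasekhar, \emph{Radiative Transfer}, Dover, 1960.
\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).
\bibitem{Da} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Ration. Mech. Anal. 65 (1977).
\bibitem{DV} E. Dematt\`e and J. J. L. Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.
\bibitem{GHM0} M. Ghattassi, X. Huo and N. Masmoudi, \emph{On the diffusive limits of radiative heat transfer system I: Well-prepared initial and boundary conditions}, SIAM J. Math. Anal. 54 (2022).
\bibitem{GHM1} M. Ghattassi, X. Huo and N. Masmoudi, \emph{Stability of the nonlinear Milne problem for radiative heat transfer system}, Arch. Ration. Mech. Anal. (2023); arXiv:2207.10769.
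\bibitem{GHM2} M. Ghattassi, X. Huo and N. Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: Boundary layers}, J. Math. Pures Appl. (2023); arXiv:2210.16681.
\bibitem{GHM3} M. Ghattassi, X. Huo and N. Masmoudi, \emph{Diffusive limits of the steady state radiative heat transfer system: Curvature effects}, Nonlinearity 38 (2025); arXiv:2305.17661.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GW} Y. Guo and L. Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv preprint, 2023.
\bibitem{HW} R. Hunt and R. Wheeden, \emph{On the boundary values of harmonic functions}, Trans. Amer. Math. Soc. 132 (1968).
\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972).
\bibitem{Ke} C. T. Kelley, \emph{Existence and uniqueness of solutions of nonlinear systems of conductive-radiative heat transfer equations}, Transport Theory Statist. Phys. 25 (1996).
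\bibitem{La} M. Laitinen, \emph{Asymptotic analysis of conductive-radiative heat transfer}, Asymptot. Anal. 29 (2002).
\bibitem{LT} M. Laitinen and T. Tiihonen, \emph{Conductive-radiative heat transfer in grey materials}, Quart. Appl. Math. 59 (2001).
\bibitem{OW} Z. Ouyang and L. Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Wu} L. Wu, \emph{Boundary layer of transport equation with in-flow boundary}, arXiv:1805.08652.
\bibitem{WG} L. Wu and Y. Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys. 336 (2015).
\end{thebibliography}

\end{document}
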